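\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title{K\"ahler-Einstein metrics on neighbourhoods of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a K\"ahler metric on a
complex submanifold to extend to a K\"ahler-Einstein metric on a
neighbourhood, and we parametrise all extensions. The ambient manifold, the
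(positive) codimension and the Einstein constant are arbitrary, and no
symmetry is assumed. The same method realises every oriented real-analytic
Riemannian manifold as a special Lagrangian submanifold.
\end{abstract}

\maketitle

Calabi \cite{Cal} constructed K\"ahler-Einstein metrics on certain
holomorphic vector bundles by solving an ordinary differential equation. His
construction and its descendants (see \cite{HS,AB,Cif}) require a special
metric on the base. For an arbitrary real-analytic K\"ahler manifold $X$, two
extension theorems are known. Feix \cite{Feix} and Kaledin \cite{Kal} extended
the metric to a hyperk\"ahler metric near the zero section of $T^\ast X$, and
Bielawski \cite{Bie} extended it to a Ricci-flat K\"ahler metric near the zero
section of $K_X$. In each case the ambient space is one particular bundle, and
the extension is invariant under rotation of the fibres.
\par
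Here we solve the extension problem for every complex submanifold of every
complex manifold. We call a K\"ahler form $\omega$ {\em $\lambda$-Einstein} if
its Ricci form is $\lambda\omega$. The word ``analytic'' means real-analytic.

\begin{theorema}\label{main}
Let $X$ be a closed complex submanifold of positive codimension in a complex
manifold $M$, let $\omega_X$ be a K\"ahler form on $X$, and let
$\lambda\in\R$. Then $\omega_X$ extends to a $\lambda$-Einstein K\"ahler form
on a neighbourhood of $X$ if and only if $\omega_X$ is analytic and
\begin{itemize}
\item[(i)] for $\lambda\neq0$: the form $\lambda\omega_X$ is the curvature of
a hermitian metric on $K_M^{-1}|_X$;
\item[(ii)] for $\lambda=0$: on some neighbourhood of $X$, the bundle $K_M$
has a flat hermitian metric and $\omega_X$ extends to a smooth closed real
$(1,1)$-form.
\end{itemize}
\end{theorema}

The submanifold need not be compact. If it is, (i) says only that
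$\lambda[\omega_X]=2\pi c_1(M)|_X$.
\par
To describe all extensions, put $m=\dim_\C M$ and fix a {\em radial function}
$\rho$ for $X$. By this we mean an analytic function near $X$ such that $\rho$
and $d\rho$ vanish on $X$ and the Hessian of $\rho$ is positive definite on
the normal bundle. Let $\theta$ be a closed real $(1,1)$-form and $\mu$ a
positive volume form, both analytic near $X$. We call $(\theta,\mu)$
{\em admissible} if $\theta|_X=\omega_X$ and $\Ric(\mu)=\lambda\theta$. These
are linear equations for $\theta$ and $\log\mu$. We declare $(\theta,\mu)$
{\em equivalent} to $(\theta+\ddb(\rho u),e^{-\lambda\rho u}\mu)$ for every
analytic $u$. All objects are regarded as germs along $X$.

\begin{theorema}\label{all}
For every admissible pair $(\theta,\mu)$ there is exactly one analytic germ
$u$ such that
$$\omega=\theta+\ddb(\rho u)>0\qquad\text{and}\qquad
\omega^m=e^{-\lambda\rho u}\mu .$$
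The map $\omega\mapsto(\omega,\omega^m)$ induces a bijection from the
$\lambda$-Einstein extensions of $\omega_X$ to the equivalence classes of
admissible pairs.
\end{theorema}

For vector bundles we obtain the following statement, in which $\Theta$
denotes the curvature form of a hermitian line bundle.

\begin{theorema}\label{bundle}
Let $\pi:E\to X$ be a holomorphic vector bundle of rank $r\geq1$ over an
analytic K\"ahler manifold $(X,\omega_X)$. Then $\omega_X$ has a
$\lambda$-Einstein extension near the zero section if and only if $E$ has a
hermitian metric $h$ with
\begin{equation}\Ric(\omega_X)+\Theta(\det h)=\lambda\omega_X.
\tag{$\ast$}\label{adj}\end{equation}
One can then take $h$ analytic. For each analytic solution $h$ of \eqref{adj}
there is exactly one $S^1$-invariant $\lambda$-Einstein germ of the form
$$\omega=\pi^\ast\omega_X+\ddb\bigl(|w|_h^2\,u\bigr),\qquad
u\text{ analytic},\quad u|_X=1,$$
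where $w$ denotes the point of $E$. The circle action is Hamiltonian and $X$
is totally geodesic. If $r=1$, every $S^1$-invariant $\lambda$-Einstein
extension arises in this way.
\end{theorema}

The main theorem of \cite{Bie} is the case $E=K_X$, $\lambda=0$, with $h$
induced by $\omega_X$.
\par
Our argument also applies to real submanifolds. The problem of extending an
analytic Riemannian metric on $L$ to a Ricci-flat K\"ahler metric on a
complexification of $L$ is posed in \cite{BieG} and \cite[Problem 1]{Doi}. It
has been solved for K\"ahler $L$ \cite{Feix,Kal} and for some symmetric spaces
\cite{Ste,BieG}. For compact oriented $L$ it was solved by Bryant \cite{Bry}
in dimension $3$, and by Doicu \cite{Doi} whenever $\chi(L)=0$. We remove
these hypotheses.

\begin{theorema}\label{lag}
Let $(L,g)$ be an analytic Riemannian manifold, $M$ a complexification of $L$,
and $\lambda\in\R$. Near $L$ there is a $\lambda$-Einstein K\"ahler metric
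which induces $g$ and for which complex conjugation is an isometry. If
$\lambda=0$ and $L$ is oriented, then the holomorphic extension of the volume
form of $g$ is parallel and $L$ is special Lagrangian.
\end{theorema}

Like \cite{Bie}, we rely on a singular Cauchy-Kovalevskaya theorem, proved in
an appendix. In place of a reduction by the circle action, we require the
correction to the K\"ahler potential to be divisible by $\rho$. This
determines it uniquely near each point, so that the local solutions patch. The
results concern germs; we make no claim about completeness.

\section{Proofs of Theorems 1--4}

A positive volume form $\mu=a\prod_j i\,dz_j\wedge d\bar z_j$ on $M$ is the
same thing as a hermitian metric on $K_M^{-1}$. Its curvature is
$\Ric(\mu)=-\ddb\log a$, and $\Ric(\omega)=\Ric(\omega^m)$. We shall use that
K\"ahler-Einstein metrics are analytic in holomorphic coordinates \cite{DK},
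and that a smooth function $\psi$ is analytic if $\ddb\psi$ is (since its
Euclidean Laplacian is then analytic).
\par
Let $\A$ be the sheaf of real-valued analytic functions. We need the following
facts from \cite{Gra,Car}.

\begin{theorem}[Grauert, Cartan]\label{GC}
A second countable analytic manifold $Y$ embeds as a closed analytic
submanifold of a Euclidean space. Every coherent sheaf of $\A$-modules on $Y$
is generated by its global sections, and $H^1(Y,\A)=0$.\hfill$\Box$
\end{theorem}

In particular $Y$ has an analytic Riemannian metric. Let $S\subset Y$ be a
closed analytic submanifold. The nearest point retraction $R$ onto $S$, taken
in the Euclidean space, is analytic near $S$. Radial functions for $S$ are
defined as in the introduction, and $|p-R(p)|^2$ is one.
\par
All four theorems come from the next statement.

\begin{proposition}\label{MA}
Let $S\subset M$ be a closed real-analytic submanifold of positive real
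codimension, with a radial function $\rho$. Let $\omega_0$ be a K\"ahler form
and $\mu_0$ a volume form, both analytic near $S$, such that
$\log(\omega_0^m/\mu_0)$ vanishes to order $k\geq1$ along $S$. Then there is
exactly one analytic germ $v$ along $S$ with $v|_S=0$ such that
$$\omega=\omega_0+\ddb(\rho v)\quad\text{satisfies}\quad
\omega^m=e^{-\lambda\rho v}\mu_0.$$
The tensor $\omega-\omega_0$ vanishes to order $k$ along $S$. If
$\Ric(\mu_0)=\lambda\omega_0$, then $\omega$ is $\lambda$-Einstein.
\end{proposition}

\begin{proof}
Consider the operator
$$P(\varphi)=\log\frac{(\omega_0+\ddb\varphi)^m}{\mu_0}+\lambda\varphi .$$
Its linearisation at $0$ is
$\varphi\mapsto\operatorname{tr}_{\omega_0}\ddb\varphi+\lambda\varphi$, which
is elliptic. Theorem \ref{CK} gives a unique $v$, and shows that $\rho v$
vanishes to order $k+2$. In particular $\omega$ is positive near $S$. Finally,
$\Ric(\omega)=\Ric(\mu_0)+\lambda(\omega-\omega_0)$.
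\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
We first solve the equation at the points of $X$. At $p\in X$ we have
$\ddb(\rho u)=u(p)\beta$, where $\beta=(\ddb\rho)_p$. Since $T_pX$ is a
complex subspace, $\beta$ is semipositive with kernel $T_pX$. The form
$\theta$ is positive on $T_pX$, so the $\theta$-orthogonal space $W$ of $T_pX$
is a complement to $T_pX$. In the splitting $T_pM=T_pX\oplus W$,
$$\theta+t\beta=\omega_X\oplus(\theta|_W+t\beta|_W).$$
Let $a_1\leq\dots\leq a_r$ be the eigenvalues of $\theta|_W$ with respect to
$\beta|_W$. Then $\theta+t\beta$ is positive exactly for $t>-a_1$, and
$(\theta+t\beta)^m/\mu$ is a positive multiple of $\prod_j(t+a_j)$. On
$(-a_1,\infty)$ this product has positive derivative and increases from $0$ to
$\infty$. Hence there is exactly one $t=u_0(p)$ for which $\theta+t\beta>0$
and $(\theta+t\beta)^m=\mu$. By the implicit function theorem $u_0$ is
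analytic on $X$. We extend it to a neighbourhood as $u_0\circ R$.
\par
Any solution must have the form $u=u_0+v$ with $v|_X=0$. Existence and
uniqueness of $v$ follow from Proposition \ref{MA}, applied to
$$\omega_0=\theta+\ddb(\rho u_0),\qquad \mu_0=e^{-\lambda\rho u_0}\mu .$$
The resulting form restricts to $\omega_X$. It is $\lambda$-Einstein because
$\Ric(\mu_0)=\lambda\omega_0$.
\par
Thus each equivalence class contains exactly one pair $(\omega,\omega^m)$ with
$\omega>0$. Conversely, a $\lambda$-Einstein extension $\omega$ is analytic,
so $(\omega,\omega^m)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\omega$ is a $\lambda$-Einstein extension, then $\omega$ is analytic and
$\omega^m$ is a metric on $K_M^{-1}$ with curvature $\lambda\omega$. So the
conditions are necessary. For the converse it suffices, by Theorem \ref{all},
to produce an admissible pair.
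\par
Let $\lambda\neq0$. The metric on $K_M^{-1}|_X$ given by (i) is analytic,
since its curvature is. Write it as $e^f\mu_1|_X$, with $\mu_1$ an analytic
volume form on $M$ and $f$ analytic on $X$. Then $\mu=e^{f\circ R}\mu_1$ and
$\theta=\lambda^{-1}\Ric(\mu)$ form an admissible pair.
\par
Let $\lambda=0$, and let $U$ be the neighbourhood in (ii). The flat metric
gives a volume form $\mu$ with $\Ric(\mu)=0$, which is therefore analytic. Let
$\theta_1$ be the smooth closed extension of $\omega_X$, with local potentials
$\psi_a$ on a cover of $U$. The differences $\psi_a-\psi_b$ are pluriharmonic,
hence analytic. As $H^1(U,\A)=0$, they equal $\chi_a-\chi_b$ for analytic
functions $\chi_a$. Then $\psi=\psi_a-\chi_a$ is a smooth function on $U$, and
$\theta_2=\theta_1-\ddb\psi$ is analytic. On $X$ we have
$\ddb(\psi|_X)=\omega_X-\theta_2|_X$, so $\psi|_X$ is analytic. Therefore
$\theta=\theta_2+\ddb(\psi\circ R)$ is analytic and $(\theta,\mu)$ is
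admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
Let $M$ be the total space of $E$, so that
$K_M^{-1}|_X=K_X^{-1}\otimes\det E$. A $\lambda$-Einstein extension gives a
metric on this line bundle with curvature $\lambda\omega_X$, and so a metric
on $\det E$ with curvature $\lambda\omega_X-\Ric(\omega_X)$. Any metric on
$\det E$ with this curvature is analytic. It is the determinant of an analytic
metric on $E$: take any analytic hermitian metric (one is obtained from an
analytic Riemannian metric on $M$) and multiply it by a positive function.
Thus \eqref{adj} is necessary, and $h$ can be taken analytic.
\par
Fix such an $h$ and put $\rho=|w|_h^2$. In a local trivialisation, with
$\omega_X=i\sum g_{j\bar k}dz_j\wedge d\bar z_k$, let
$$\mu_h=m!\,\det(g_{j\bar k})\det(h_{a\bar b})
\prod_j i\,dz_j\wedge d\bar z_j\wedge\prod_a i\,dw_a\wedge d\bar w_a .$$
This is a global volume form, and $(\pi^\ast\omega_X,\mu_h)$ is admissible by
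\eqref{adj}. At points of $X$ we have
$(\pi^\ast\omega_X+t\,\ddb\rho)^m=t^r\mu_h$, so the function $u$ of Theorem
\ref{all} equals $1$ on $X$. By uniqueness it is $S^1$-invariant. Hence
$\omega=\pi^\ast\omega_X+d\alpha$ with $\alpha$ an invariant $1$-form. If $V$
generates the action, then $\iota_V\omega=-d(\alpha(V))$, so the action is
Hamiltonian. Its fixed set $X$ is totally geodesic.
\par
For uniqueness we work on neighbourhoods which meet each fibre in a ball
centred at $0$. There an $S^1$-invariant pluriharmonic function is constant on
the fibres, by the mean value property. Let
$\omega'=\pi^\ast\omega_X+\ddb(\rho u')$ be invariant and $\lambda$-Einstein,
with $u'|_X=1$. After averaging, $u'$ is invariant. The function
$\log(\omega'^m/\mu_h)+\lambda\rho u'$ is invariant, pluriharmonic and zero on
$X$. So it vanishes, and $\omega'=\omega$ by Theorem \ref{all}.
\par
Finally, let $r=1$ and let $\omega'$ be any invariant $\lambda$-Einstein
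extension. Near a point of $X$ choose an invariant potential $\Phi$ for
$\omega'$. By the remark on pluriharmonic functions,
$\varphi=\Phi-\pi^\ast(\Phi|_X)$ does not depend on this choice. So $\varphi$
is globally defined, and $\omega'=\pi^\ast\omega_X+\ddb\varphi$. In the fibre
variable $\varphi$ is a power series in $|w|^2$ without constant term, and its
first coefficient is positive since $\omega'>0$. Hence $\varphi=|w|^2_hu'$ for
an analytic metric $h$, with $u'|_X=1$. Then $\omega'^m=\mu_h$ at points of
$X$, and taking curvatures on $X$ gives \eqref{adj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lag}]
Let $m=\dim L\geq1$. The holomorphic extension of the exponential map gives an
analytic diffeomorphism $\xi\mapsto\exp(i\xi)$ between neighbourhoods of $L$
in $TL$ and in $M$. As in \cite{GS,LS}, we transport $|\xi|_g^2$ to a function
$\rho$ on $M$. It is invariant under the conjugation $\sigma$. In coordinates
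$z=x+iy$ extending analytic coordinates $x$ on $L$, we have
$\rho=\sum g_{jk}(x)y_jy_k+O(|y|^3)$. So $\rho$ is a radial function for $L$,
and at points of $L$
$$\omega_0:=\ddb\rho=\frac i2\sum g_{jk}\,dz_j\wedge d\bar z_k .$$
Thus $\omega_0$ is K\"ahler near $L$ and induces $g$. Extend the $g_{jk}$
holomorphically and put
$$\mu=m!\,|\det g_{jk}(z)|\prod_j\frac i2\,dz_j\wedge d\bar z_j .$$
This form does not depend on the coordinates, it has $\Ric(\mu)=0$, and it
equals $\omega_0^m$ at points of $L$. Proposition \ref{MA} with
$\mu_0=e^{-\lambda\rho}\mu$ gives a $\lambda$-Einstein form $\omega=\ddb\Phi$,
$\Phi=\rho(1+v)$, which agrees with $\omega_0$ at points of $L$. The equation
for $\Phi$ reads
$$\det(\Phi_{j\bar k})=2^{-m}e^{-\lambda\Phi}|\det g_{jk}(z)|,$$
and is invariant under $\sigma$. By uniqueness $\Phi\circ\sigma=\Phi$. Hence
$\sigma^\ast\omega=-\omega$, so $\sigma$ is an isometry and $L$ is Lagrangian.
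\par
If $L$ is oriented, its volume form extends to
$\Omega=\sqrt{\det g_{jk}(z)}\,dz_1\wedge\dots\wedge dz_m$. For $\lambda=0$
the equation says that $\Omega$ has constant length, so it is parallel. It
restricts to the volume form of $L$, which is therefore special Lagrangian.
\end{proof}

\section{Examples}

Theorem \ref{main} applies to any proper complex submanifold $X$ of a Fano
manifold $M$ and any analytic K\"ahler form in the class $2\pi c_1(M)|_X$,
whether or not $M$ itself is K\"ahler-Einstein. If $M$ is compact K\"ahler
with $c_1(M)=0$, it applies to any analytic K\"ahler form on $X$ whose class
comes from $H^{1,1}(M,\R)$. We can also leave the ambient manifold free.

\begin{proposition}
Let $\lambda\in\R$. A K\"ahler manifold $(X,\omega_X)$ has a holomorphic
isometric immersion into some $\lambda$-Einstein K\"ahler manifold if and only
if $\omega_X$ is analytic and $\lambda\omega_X/2\pi$ has integral periods. In
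that case $X$ is a totally geodesic hypersurface in such a manifold.
\end{proposition}

\begin{proof}
The conditions are necessary, since $\lambda\omega_X$ is the curvature of the
pulled-back anticanonical bundle. Conversely, by Weil's integrality theorem
$\lambda\omega_X$ is the curvature of a hermitian holomorphic line bundle $H$.
Apply Theorem \ref{bundle} to $E=K_X\otimes H$.
\end{proof}

\begin{remark}
Without circle invariance there is an infinite-dimensional family of
extensions, even on $K_X$ (if $\dim X>0$). Let $a$ be an analytic section of
$K_X^{-1}$, viewed as a fibrewise linear function on $K_X$. The pair
$(\pi^\ast\omega_X+\ddb(a+\bar a),\mu_h)$ is admissible for $\lambda=0$. The
mixed components $\omega_{w\bar z_j}$ of the corresponding Ricci-flat form
along $X$ are the components of $\bar\partial a$.
\end{remark}

The next two examples show that neither half of condition (ii) follows from
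the adjunction condition \eqref{adj} on the normal bundle. In both, $K_X$ and
the normal bundle are trivial.
\par
First let $M$ be the total space of a deformation of a K3 surface $X$ over a
small disc, along which $[\omega_X]$ does not remain of type $(1,1)$. Then
$K_M$ is trivial. But $\omega_X$ has no closed $(1,1)$-extension, since this
would represent $[\omega_X]$ on all nearby fibres.
\par
The second example is Serre's surface $M=(\C\times\C P^1)/(\Z+i\Z)$, where
$\ell$ acts by $(z,\zeta)\mapsto(z+\ell,\zeta+\bar\ell)$, with
$X=\{\zeta=\infty\}$. Every $\omega_X$ extends by pull-back. The sets
$\{|\zeta-\bar z|\geq c\}$ form a basis of neighbourhoods of $X$. Suppose that
$K_M$ has a flat metric near one of them. Then $f=\log|dz\wedge d\zeta|^2$ is
pluriharmonic there, away from $X$, and tends to $+\infty$ at $X$. So
$f(z,z+c)$ is harmonic on $\C/\Z$ and tends to $+\infty$ at both ends, which
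is impossible. Hence no neighbourhood of $X$ has a Ricci-flat K\"ahler metric.
\medskip

We turn to singular subvarieties. Let $T_pX$ denote the Zariski tangent space,
and put $X_e=\{p\in X:\dim_\C T_pX=e\}$. The extension property survives when
the codimension is large enough, but it fails in general.

\begin{proposition}\label{sing}
Let $X\subset M$ be a compact complex subvariety. Let $\theta$ be a K\"ahler
form and $\mu$ a volume form, both analytic near $X$, with
$\Ric(\mu)=\lambda\theta$. If $\dim_\C X_e+e<m$ for every non-empty $X_e$,
then there is a $\lambda$-Einstein K\"ahler form near $X$ which agrees with
$\theta$ on every $T_pX$. The statement is false if $<$ is replaced by $\leq$.
\end{proposition}

\begin{proof}
The holomorphic functions vanishing on $X$ generate a coherent ideal in
$\A\otimes\C$. By Theorem \ref{GC} and compactness, finitely many global
sections $f_1,\dots,f_N$ generate it along $X$. At $p\in X_e$ the $df_j$ are
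of type $(1,0)$ and span the annihilator of $T_pX$. So the vectors $c\in\C^N$
with $\sum c_jdf_j(p)=0$ form a subspace of codimension $m-e>\dim X_e$. Since
$X_e$ is a countable union of manifolds of dimension at most $\dim X_e$, the
union of all these subspaces has measure zero. Choose $c$ outside it and put
$f=\sum c_jf_j$. Near $X$ the set $S=\{f=0\}$ is an analytic submanifold of
real codimension $2$, with radial function $\rho=|f|^2$.
\par
At $p\in X$ the form $\ddb\rho=i\,df\wedge d\bar f$ is semipositive of rank
one and vanishes on $T_pX$. Hence $(\theta+t\,\ddb\rho)^m=(1+bt)\theta^m$ with
$b>0$, and $\theta+t\,\ddb\rho$ is positive exactly when $1+bt>0$. So exactly
one $t$ makes this form positive with volume form $\mu$. By the implicit
function theorem, these values extend to an analytic function $u_0$ with the
same property on a neighbourhood of $X$ in $S$. Shrink $M$, extend $u_0$ by a
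retraction onto $S$, and apply Proposition \ref{MA} to
$\theta+\ddb(\rho u_0)$ and $e^{-\lambda\rho u_0}\mu$. This proves the first
statement.
\par
Now let $X\subset\C P^2$ be the cuspidal cubic, parametrised near the cusp by
$(z_1,z_2)=(t^2,t^3)$. Here $\dim X_e+e=2$ for $e=1,2$. Let $\Phi$ be a
potential of an analytic K\"ahler form near the cusp. The induced metric on
$X$ determines the coefficients of $t^a\bar t^{\,b}$, $a,b\geq1$, in
$\Phi(t^2,t^3)$. The monomials $z_1,z_2,z_1^2,z_1z_2$ restrict to
$t^2,t^3,t^4,t^5$, and no other monomial gives these powers. So the induced
metric determines the values at $0$ of $g_{k\bar l}=\Phi_{k\bar l}$,
$\Phi_{1k\bar l}$ and $\Phi_{1k\bar1\bar l}$, and therefore that of
$$\Ric_{1\bar1}=-\sum g^{k\bar l}\Phi_{1k\bar1\bar l}
+\sum g^{k\bar l}g^{p\bar q}\Phi_{1k\bar q}\Phi_{p\bar1\bar l}.$$
Let $\omega_{FS}=\ddb\log(1+|z|^2)$ and
$\psi=\varepsilon|z_1|^4/(1+|z|^2)^2$, with $\varepsilon\neq0$ small. The forms
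$\theta=\omega_{FS}+\ddb\psi$ and $\mu=e^{-3\psi}\omega_{FS}^2$ are analytic on
$\C P^2$ and satisfy $\Ric(\mu)=3\theta$. Every analytic K\"ahler form which
agrees with $\theta$ on $X$ has $g_{1\bar1}(0)=1$ and
$\Ric_{1\bar1}(0)=3-4\varepsilon$. So it is not $3$-Einstein.
\end{proof}

We do not know whether the weaker hypothesis that $T_pX\neq T_pM$ for all $p$
is enough in Proposition \ref{sing}.

\appendix
\section{A Cauchy-Kovalevskaya theorem in arbitrary codimension}

Let $S$ be a closed analytic submanifold of codimension $d\geq1$ in an
analytic manifold, and let $\rho$ be a radial function for $S$. Let $P$ be a
differential operator given in local coordinates by
$$P(\varphi)=F(\,\cdot\,,\varphi,D\varphi,D^2\varphi),$$
where $F$ is real-valued and analytic near the points $(p,0,0,0)$, $p\in S$.

\begin{theorem}\label{CK}
Suppose that the linearisation of $P$ at $\varphi=0$ is elliptic at the points
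of $S$, and that $P(0)$ vanishes to order $k\geq1$ along $S$. Then there is
exactly one analytic germ $u$ along $S$ with $u|_S=0$ and $P(\rho u)=0$. It
vanishes to order $k$ along $S$.
\end{theorem}

For $d=1$ this is the classical Cauchy-Kovalevskaya theorem, and for $d=2$ it
is a Goursat problem after complexification. Divisibility conditions of this
kind have been studied for linear equations by means of Fischer's pairing of
polynomials \cite{Sha}. The closest result we know is that of Ebenfelt and
Render \cite{ER}, where the data lie on a cone with vertex at a point and the
equation is linear with constant principal part. Solving a nonlinear Goursat
problem in a Banach algebra of power series is an idea found in \cite{Wag}.
What we need is an algebra in which the solution operator of the model problem
gains two full derivatives. We obtain it from the norm dual to the $L^2$-norm
on the sphere.
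\medskip

Let $\Pol_k$ be the space of real homogeneous polynomials of degree $k$ on
$\R^d$. Let $\|\cdot\|$ be the $L^2$-norm for the invariant probability
measure on the unit sphere $\Sigma\subset\R^d$. For $p,q\in\Pol_k$, Fischer's
pairing is the number $q(\partial)p=p(\partial)q$. Put
$$\nu(p)=\sup\{q(\partial)p:\ q\in\Pol_k,\ \|q\|\leq1\}.$$
There is a unique $\hat p\in\Pol_k$ with $q(\partial)p=\int_\Sigma q\hat p$ for
all $q\in\Pol_k$, and $\nu(p)=\|\hat p\|$. The choice $q(\xi)=(y\cdot\xi)^k$
gives
\begin{equation}\label{rep}
p(y)=\frac1{k!}\int_\Sigma(y\cdot\xi)^k\,\hat p(\xi)\,d\xi .
\end{equation}
In particular $\nu$ is a norm. Since $\|\xi_jq\|\leq\|q\|$, we have
\begin{equation}\label{der}
\nu(\partial_jp)\leq\nu(p).
\end{equation}

The bijectivity in the first lemma goes back to Brelot and Choquet \cite{BC}.
We need the estimate, which is uniform in the degree.

\begin{lemma}\label{inv}
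Let $a$ be a quadratic form with $a\geq\kappa>0$ on $\Sigma$. Then
$a(\partial):|y|^2\Pol_k\to\Pol_k$ is bijective, and
$\nu(a(\partial)p)\geq\kappa\,\nu(p)$ for all $p\in|y|^2\Pol_k$.
\end{lemma}

\begin{proof}
If $q\in\Pol_{k+2}$ is harmonic, then $\int_\Sigma q\hat p=p(\partial)q=0$. The
orthogonal complement of the harmonic polynomials in $\Pol_{k+2}$ is
$|\xi|^2\Pol_k$. So $\hat p=|\xi|^2g$ with $g\in\Pol_k$ and $\|g\|=\nu(p)$.
Hence
$$\nu(a(\partial)p)\,\|g\|\geq g(\partial)a(\partial)p
=\int_\Sigma ag\hat p=\int_\Sigma ag^2\geq\kappa\|g\|^2 .$$
This gives the estimate and injectivity. The two spaces have the same
dimension.
\end{proof}

The second lemma is an inequality of Bernstein type. It is essential that the
coefficient of $k$ in it equals $1$.

\begin{lemma}\label{bern}
If $q\in\Pol_k$ and $\eta\in\Sigma$, then
$\|\partial_\eta q\|\leq(k+3d)\|q\|$.
\end{lemma}

\begin{proof}
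This is clear for $d=1$. Let $d\geq2$, and assume that $\eta=e_1$ and
$\|q\|=1$. Write $\nabla$ for the gradient on $\Sigma$, and put $t=\xi_1$,
$V=\nabla t$. On $\Sigma$ we have
$$\partial_1q=ktq+Vq,\qquad |V|^2=1-t^2,\qquad
\operatorname{div}(tV)=1-d\cdot t^2 .$$
Integration by parts gives
$2\int_\Sigma tq\,Vq=\int_\Sigma(d\cdot t^2-1)q^2\leq d$. Next,
$$|Vq|^2\leq(1-t^2)|\nabla q|^2
=\sum_{j\geq2}\bigl|\nabla(\xi_jq)-q\nabla\xi_j\bigr|^2 .$$
The function $\xi_jq$ is a sum of spherical harmonics of degree at most $k+1$.
Their eigenvalues are at most $(k+1)(k+d-1)\leq(k+d)^2$, so
$\|\nabla(\xi_jq)\|\leq(k+d)\|\xi_jq\|$. Also $\sum_j|\nabla\xi_j|^2=d-1$.
Define $s\in[0,1]$ by $s^2=\sum_{j\geq2}\|\xi_jq\|^2=1-\|tq\|^2$. The triangle
inequality gives $\|Vq\|\leq(k+d)s+\sqrt d\leq ks+2d$. Altogether,
$$\|\partial_1q\|^2\leq k^2(1-s^2)+kd+(ks+2d)^2\leq k^2+5kd+4d^2
\leq(k+3d)^2.\qedhere$$
\end{proof}

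\begin{lemma}\label{prod}
If $p\in\Pol_k$ and $p'\in\Pol_l$, then
$\nu(pp')\leq e^{3d}\binom{k+l}{k}\nu(p)\nu(p')$.
\end{lemma}

\begin{proof}
We may assume that $l\leq k$. Let $q\in\Pol_{k+l}$ with $\|q\|\leq1$, and put
$q'=p'(\partial)q\in\Pol_k$. By the symmetry of the pairing,
$$q(\partial)(pp')=p(\partial)q'=q'(\partial)p\leq\nu(p)\|q'\|.$$
By \eqref{rep},
$q'=\frac1{l!}\int_\Sigma(\partial_\eta^lq)\,\widehat{p'}(\eta)\,d\eta$. So
Lemma \ref{bern}, applied $l$ times, gives
$$\|q'\|\leq\frac{\nu(p')}{l!}\prod_{j=k+1}^{k+l}(j+3d)
=\nu(p')\binom{k+l}{k}\prod_{j=k+1}^{k+l}\Bigl(1+\frac{3d}j\Bigr).$$
The last product is at most $e^{3dl/(k+1)}\leq e^{3d}$.
\end{proof}

Now let $x\in\R^n$, $n\geq0$, and $y\in\R^d$. Let $\B$ be the Banach space of
formal power series
$$f=\sum_{\alpha,l}x^\alpha f_{\alpha,l}(y),\quad f_{\alpha,l}\in\Pol_l,
\qquad\text{with}\qquad
\|f\|_\B=\sum_{\alpha,l}\frac{\alpha!\,\nu(f_{\alpha,l})}{(|\alpha|+l)!}
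<\infty .$$

\begin{lemma}\label{alg}
We have $\|fg\|_\B\leq e^{3d}\|f\|_\B\|g\|_\B$. Every $f\in\B$ converges
uniformly on the complex domain $|x_1|+\dots+|x_n|+|y|<1$, where
$|f|\leq\|f\|_\B$.
\end{lemma}

\begin{proof}
It suffices to treat single terms $f=x^\alpha p$ and $g=x^\beta p'$, with
$p\in\Pol_k$ and $p'\in\Pol_l$. The first statement follows from Lemma
\ref{prod} and the inequality
$$\frac{(\alpha+\beta)!}{\alpha!\,\beta!}\binom{k+l}{k}
\leq\binom{|\alpha|+k+|\beta|+l}{|\alpha|+k},$$
whose left side is one term of the Vandermonde expansion of its right side.
For the second, \eqref{rep} and the multinomial theorem give
$$|x^\alpha p(y)|\leq\|f\|_\B\,\frac{(|\alpha|+k)!}{\alpha!\,k!}\,
|x^\alpha|\,|y|^k\leq\|f\|_\B\,(|x_1|+\dots+|x_n|+|y|)^{|\alpha|+k}.
\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{CK}]
Choose analytic coordinates $(x,y)$ centred at a point of $S$, with
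$S=\{y=0\}$. Then $\rho=\sum b_{ij}(x,y)y_iy_j$ for an analytic positive
definite symmetric matrix $b$. Replacing $y$ by $b^{1/2}y$, we may assume that
$\rho=|y|^2$. Let $a_x(\partial_y)$ be the part of the linearisation of $P$ at
the point $(x,0)$ which is of second order in $y$. By ellipticity the
quadratic form $a_x$ is definite. Changing the sign of $F$ if necessary, we
may assume that it is positive, and that $a_0\geq\kappa>0$ on $\Sigma$.
\par
{\em Local existence.} For $p\in\Pol_l$, let $\tilde p\in|y|^2\Pol_l$ be the
solution of $a_0(\partial)\tilde p=p$. Define an operator $T$ on formal series
by $T(x^\alpha p)=x^\alpha\tilde p$. Let
$\partial^\gamma=\partial_x^{\gamma'}\partial_y^{\gamma''}$ have order at most
$2$. By \eqref{der} and Lemma \ref{inv},
$$\|\partial^\gamma T(x^\alpha p)\|_\B
\leq\frac{\alpha!\,\nu(\partial_y^{\gamma''}\tilde p)}
{(|\alpha|+l+2-|\gamma|)!}
\leq\frac1\kappa\,\|x^\alpha p\|_\B .$$
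So each $\partial^\gamma T$ is bounded on $\B$. It preserves the closed ideal
$\B_k$ of series with $f_{\alpha,l}=0$ for all $l<k$.
\par
We look for a solution of the form
$$\varphi(x,y)=\varepsilon^4\,(Tf)(x/\varepsilon,\,y/\varepsilon^2),
\qquad f\in\B_k,\quad\varepsilon>0 .$$
The value of $P(\varphi)$ at $(\varepsilon x,\varepsilon^2y)$ is
$$G(\varepsilon,f)=F\Bigl(\varepsilon x,\ \varepsilon^2y,\
\bigl(\varepsilon^{4-|\gamma'|-2|\gamma''|}\,\partial^\gamma Tf
\bigr)_{|\gamma|\leq2}\Bigr).$$
The exponents $4-|\gamma'|-2|\gamma''|$ are non-negative, and they vanish only
when $|\gamma''|=2$. Since $F$ is a convergent power series, Lemma \ref{alg}
shows that $G$ is an analytic map from a neighbourhood of $0$ in
$\R\times\B_k$ to $\B$. Its values lie in $\B_k$. Indeed,
$F(\varepsilon x,\varepsilon^2y,0)\in\B_k$ by hypothesis, and every other term
of the series has a factor in $\B_k$. Moreover,
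$$G(0,0)=0,\qquad D_fG(0,0)=a_0(\partial_y)T=\operatorname{Id}.$$
By the implicit function theorem, for small $\varepsilon>0$ there is a small
$f\in\B_k$ with $G(\varepsilon,f)=0$. The corresponding $\varphi$ is analytic
near the origin and solves $P(\varphi)=0$. It vanishes to order $k+2$ on $S$
and is formally divisible by $|y|^2$. By the Weierstrass division theorem, the
quotient $u=\varphi/|y|^2$ is convergent.
\par
{\em Local uniqueness.} Let $u\neq u'$ be two germs of solutions at the
origin, both zero on $S$. Write $u-u'=p_x(y)+O(|y|^{l+1})$, where
$p_x\in\Pol_l$ is not zero for all $x$. By the fundamental theorem of
calculus,
$$0=P(\rho u)-P(\rho u')=Q\bigl(\rho(u-u')\bigr)$$
for a linear second order operator $Q$ with analytic coefficients. The
$2$-jets of $\rho u$ and $\rho u'$ vanish on $S$, so on $S$ these coefficients
are those of the linearisation of $P$ at $0$. The terms of degree $l$ in $y$
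now give $a_x(\partial_y)(|y|^2p_x)=0$. By Lemma \ref{inv}, $p_x=0$ for all
$x$, a contradiction.
\par
The local solutions therefore have the same germ at every point of $S$ common
to their domains. They define a section of $\A$ over the closed set $S$. By
paracompactness, such a section extends to a neighbourhood of $S$
\cite[II.3.3.1]{God}.
\end{proof}

\end{document}
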